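\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AGL}{\mathop{\mathrm{AGL}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\tGa}{\tilde\Gamma}

\begin{document}
\title{On Hamilton cycles in arc-transitive graphs of order $kp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is {\em hamiltonian\/} if some cycle passes through all of its vertices.
A well-known strengthening of a question of Lov\'asz predicts that only finitely many
connected vertex-transitive graphs fail to be hamiltonian.
We prove that for any given integers $k\ge1$ and $d\ge3$, all but finitely many connected
$d$-valent arc-transitive graphs of order $kp$, with $p$ prime, are hamiltonian.
The proof includes the $3$-valent case, and does not require a Hamilton cycle or path
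in the quotient graph of order $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graph is {\em hamiltonian\/} if it contains a cycle through every vertex.
In 1969 Lov\'asz \cite{Lov} asked whether every finite connected vertex-transitive graph
has a path through every vertex. A conjecture attributed to Thomassen says that all but
finitely many of these graphs are hamiltonian. Both questions are open even for
{\em arc-transitive\/} graphs, in which any ordered pair of adjacent vertices can be taken
to any other by an automorphism.

Our subject is the case where the order is $kp$, for a fixed integer $k$ and a variable prime $p$.

Here progress has been made one value of $k$ at a time. Apart from the known small exceptions,
connected vertex-transitive graphs of order $kp$ are hamiltonian when $k=4$ \cite{KM},
$k=6$ \cite{DZ} or $k=10$ \cite{CLY}, and also when $k$ is prime \cite{DKM}.
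For Cayley graphs, a computer-assisted proof covers all $k<48$ \cite{MW}.
For unrestricted orders, Hamilton cycles are known to exist when the valency is large
compared with the order (see \cite{CHM}, and \cite{BDMP} for Cayley graphs), and
Ma and Zhao \cite{MZ} have found cycles through a positive proportion of the vertices.

Conder, Li and Poto\v cnik \cite{CLP} showed that the structure of arc-transitive graphs
of order $kp$ and given valency can be studied for all $k$ at once.
Under two hypotheses on the local action, they proved that for large $p$ such a graph
is a cyclic cover of a graph of order $k$, and they constructed infinite families of
these covers. We will show that the Hamilton cycle problem can also be settled
for all $k$ at once, with no hypothesis on the local action.

\begin{theorem}
\label{thm:main}
For any given integers $k\ge1$ and $d\ge3$, there are only finitely many connected
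$d$-valent arc-transitive graphs of order $kp$, with $p$ prime, that are not hamiltonian.
\end{theorem}

Exceptions do occur, namely the Petersen graph (of order $2\cdot5$) and the Coxeter graph
(of order $4\cdot7$). We do not estimate how large $p$ must be, and we do not treat
all vertex-transitive graphs of order $kp$.

The usual way to find a Hamilton cycle in a cyclic cover is to lift one from the quotient.
For general $k$ this cannot be done at present, since finding one in the quotient is
another instance of the same open problem. Our proof avoids the quotient of order $k$,
and works with a quotient of order $p$ or $2p$. To explain this we need some definitions.

Let $m\ge2$ divide $p-1$, and let $\zeta\in\ZZ_p$ have multiplicative order $m$.
For even $m$, let $\Sigma_m(p)$ be the circulant on $\ZZ_p$ in which $x$ is adjacent to
$x+\zeta^j$ for all $j$. For odd $m$, let it be the bipartite graph on $\ZZ_p\times\{+,-\}$
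in which $(x,+)$ is adjacent to $(x+\zeta^j,-)$ for all $j$.
These graphs appear in the classifications by Chao \cite{Chao} and by Cheng and Oxley \cite{CO}.

We call a connected $d$-valent graph $\Gamma$ a {\em cyclotomic multicover\/} if it has
a group of automorphisms $K\rtimes P$ with $|P|=p$, and a graph epimorphism
$\wp\colon\Gamma\to\Sigma_m(p)$, such that
\begin{itemize}
\item the fibres of $\wp$ are the orbits of $K$;
\item $P$ induces the translations $x\mapsto x+a$ on $\Sigma_m(p)$; and
\item each vertex $v$ has exactly $\mu=d/m$ neighbours over each neighbour of $\wp(v)$.
\end{itemize}

Theorem~\ref{thm:main} follows immediately from the next two theorems, since there are
only finitely many graphs of each order. Throughout the paper, $k$ and $d\ge3$ are fixed,
and the words `large' and `bounded' are relative to $k$ and $d$.

\begin{theorem}
\label{thm:str}
If $p$ is large, then every connected $d$-valent arc-transitive graph of order $kp$
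is a cyclotomic multicover.
\end{theorem}

\begin{theorem}
\label{thm:ham}
If $p$ is large, then every $d$-valent cyclotomic multicover of order $kp$ is hamiltonian.
\end{theorem}

Theorem~\ref{thm:str} is an analogue of \cite[Theorem 2]{CLP} for arbitrary local actions.
It is proved in Section~\ref{sec:str}, after we collect our tools in Section~\ref{sec:further}.
The main work lies in Theorem~\ref{thm:ham}. We prove it for even $m$ in Section~\ref{sec:even}.
The case of odd $m$, which includes all graphs of odd valency, is prepared in
Section~\ref{sec:con} and completed in Section~\ref{sec:odd}.

The idea is to start with a $P$-invariant $2$-factor having at most $k$ cycles, and to join
these cycles by local changes. A local change will usually also permute many nearby paths,
in a way that we cannot predict. But if $p$ is large then there is room to repeat the change
until this permutation becomes trivial. For odd $m$ there is a further difficulty, in that
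the initial $2$-factor may admit no local change at all. We then first alter it along many
long closed curves, and make the local changes to those curves.

\section{Further background}
\label{sec:further}

We will use three known results.

\begin{lemma}
\label{lem:known}
\mbox{}
\begin{itemize}
\item[{\rm (a)}] {\rm \cite{FT}} If a finite group has a faithful complex representation
of degree less than $(p-1)/2$, then its Sylow $p$-subgroup is normal.
\item[{\rm (b)}] {\rm \cite{Kot}} If a connected graph $($possibly with loops$)$ has an even
number of edges, then these can be partitioned into pairs of adjacent edges.
\item[{\rm (c)}] {\rm \cite{YELM}} Every finite simple cubic graph that is a quotient of the
hexagonal lattice by a group of translations is hamiltonian.
\end{itemize}
\end{lemma}

The graphs in (c) are called generalised honeycomb tori; see also \cite{Als}.

From now on let $N=2\cdot k!$. In a cyclotomic multicover we call the elements of $P$
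{\em translations}.

\begin{lemma}
\label{lem:N}
Let $\theta$ be a permutation of a $P$-invariant set of vertices of a cyclotomic multicover.
If $\theta$ commutes with $P$ and adds a constant $u$ to the $\ZZ_p$-coordinate of $\wp(v)$,
then $\theta^N$ is translation by $Nu$.
\end{lemma}

\begin{proof}
There are at most $k$ orbits of $P$, so $\theta^N$ preserves each of them, and $\wp$ is
injective on each.
\end{proof}

Next we set up a language for changing a $2$-factor. It uses the diagrams of Brauer \cite{Br},
and moves similar to those in the graph puzzles of Wilson \cite{Wil}.

Let $\Omega$ be a finite set of disjoint directed paths in a $2$-factor. We call them
{\em lines}, and say that each runs up from its {\em bottom\/} end to its {\em top\/} end.
A {\em rerouting\/} of $\Omega$ is a set of disjoint paths in the graph which cover the same
vertices and have the same set of ends. Substituting it for $\Omega$ gives another $2$-factor.
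The way in which it pairs the ends is its {\em diagram}, and this determines the effect on
the cycles. A pair of bottom ends is a {\em cap}, a pair of top ends is a {\em cup},
and any other pair is a {\em strand}. A permutation of $\Omega$ is regarded as a diagram
consisting of strands.

If we reroute lower parts of the lines with diagram $X$ and upper parts with diagram $Y$,
and no cycle is formed inside $\Omega$, then we obtain a rerouting whose diagram is denoted
by $XY$. Accordingly, bijections between sets of lines are composed from left to right.

For $2$-subsets $e,e'$ of $\Omega$, a diagram has {\em type\/} $(e,e')$ if its only cap is on $e$
and its only cup is on $e'$. It is then determined by the bijection
$\Omega\setminus e\to\Omega\setminus e'$ given by its strands.
For distinct lines $x,y,z$, the {\em slide\/} from $\{x,y\}$ to $\{y,z\}$ is the bijection
$\Omega\setminus\{x,y\}\to\Omega\setminus\{y,z\}$ that takes $z$ to $x$ and fixes the other lines.
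We write $[x,y,z]$ for the corresponding diagram, and $[x,y]$ for the diagram of type
$(\{x,y\},\{x,y\})$ with trivial bijection.

\begin{lemma}
\label{lem:slide}
\mbox{}
\begin{itemize}
\item[{\rm (a)}] If $X$ and $Y$ have types $(e_1,e_2)$ and $(e_3,e_4)$, and $|e_2\cap e_3|=1$,
then $XY$ is defined and has type $(e_1,e_4)$. Its bijection is that of $X$, followed by the
slide from $e_2$ to $e_3$, followed by that of $Y$.
\item[{\rm (b)}] If $X$ has type $(\{x,y\},\{y,z\})$ with $x\ne z$, and $n$ is a positive multiple
of $|\Omega|!$, then $X^n=[x,y,z]$. Also $[x,y,z]^2=[x,y,z]$.
\item[{\rm (c)}] The slides $\{x,y\}\to\{a,y\}\to\{b,y\}\to\{x,y\}$ have product $(a\ b)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $e_2=\{x,y\}$ and $e_3=\{y,z\}$. The strand of $X$ that arrives at $z$ continues
through the cap of $Y$ and the cup of $X$, and enters $Y$ at $x$. The other strands enter $Y$
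directly. For (b), let $\beta$ be the bijection of $X$, and $\iota$ the slide from $\{y,z\}$
to $\{x,y\}$. By (a), the bijection of $X^n$ is $(\beta\iota)^n\iota^{-1}$, which gives both
assertions. Part (c) is immediate.
\end{proof}

We call the three slides in (c) a {\em triangle\/} at $y$. By (a), any succession of an
{\em odd\/} number of slides is the bijection of a product of diagrams $[x,y,z]$, with one
factor for each slide in an odd position. The next lemma is checked by following the paths.

\begin{lemma}
\label{lem:merge}
\mbox{}
\begin{itemize}
\item[{\rm (a)}] If $x,y,z$ lie on three different cycles, then $[x,y,z]$ joins these into one
cycle, which traverses the former cycles of $x$ and $z$ in one direction and that of $y$ in the
other. Similarly, $[x,y]$ joins two different cycles, with opposite directions.
\item[{\rm (b)}] If one cycle traverses $x$ and $y$ in the same direction, and $z$ lies on
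another cycle, then $[x,y,z]$ joins these two cycles into one.
\item[{\rm (c)}] The transposition $(a\ b)$ joins the cycles of $a$ and $b$ if they are different.
If one cycle traverses $a$ and $b$ in opposite directions, then it remains one cycle.
\end{itemize}
\end{lemma}

Finally, let $\xi=e^{2\pi i/m}$. There is a ring homomorphism $\ZZ[\xi]\to\ZZ_p$ taking $\xi$
to $\zeta$, which we call {\em reduction}. Every element of its kernel has norm divisible by $p$,
so any fixed non-zero element has non-zero reduction when $p$ is large.

\section{Proof of Theorem~\ref{thm:str}}
\label{sec:str}

Let $G$ be an arc-transitive group of automorphisms of $\Gamma$. By connectedness, no prime
greater than $d$ divides $|G_v|$. Hence a Sylow $p$-subgroup $P$ of $G$ has order $p$ and
has $k$ orbits on vertices.

The eigenspaces of the adjacency matrix are $G$-modules. At most $k$ of them are fixed pointwise
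by $P$, and at most $3k$ have dimension at least $(p-1)/2$. But their number exceeds the diameter
of $\Gamma$, which tends to infinity with $p$. So $P$ acts non-trivially on some eigenspace of
dimension less than $(p-1)/2$. The kernel $K_0$ of $G$ on this space is a $p'$-group, and
$PK_0$ is normal in $G$ by Lemma~\ref{lem:known}(a).

Let $K$ be the largest normal $p'$-subgroup of $G$, and let $\bar G=G/K$. Then $\bar P$ is normal
in $\bar G$. By the Schur--Zassenhaus theorem, its centraliser is the direct product of $\bar P$
and a normal $p'$-subgroup of $\bar G$, so it equals $\bar P$, and we may regard $\bar G$ as a
subgroup of $\AGL(1,p)$. The image of $G_v$ is a $p'$-group, so we may assume that it is
generated by $x\mapsto\zeta x$, where $\zeta$ has order $m$, say.

Now let $g\in G$ reverse an edge at $v$. Then $G=\langle G_v,g\rangle$, so the image
$x\mapsto\alpha x+\beta$ of $g$ has $\beta\ne0$, and we may rescale to make $\beta=1$.
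Since $g^2\in G_v$, we have $\alpha=-1$. Also $m\ge2$, for otherwise $|\bar G|=2$.
Thus $\bar G$ consists of all maps $x\mapsto\pm\zeta^jx+a$.

The $K$-orbits correspond to the cosets of $\langle\zeta\rangle$ in $\bar G$. These are labelled
by $a$ when $m$ is even, and by $(a,\pm)$ when $m$ is odd. The orbits adjacent to that of $v$
correspond to the maps $x\mapsto\zeta^j(1-x)$, and so the quotient graph is $\Sigma_m(p)$.
As $G_v$ is transitive on the neighbours of $v$, these are shared equally among the $m$
adjacent orbits. This proves the theorem.

\section{The circulant case}
\label{sec:even}

Here we prove Theorem~\ref{thm:ham} for even $m$.

Let $O$ be the set of $P$-orbits, and identify $V(\Gamma)$ with $\ZZ_p\times O$.
By K\"onig's theorem, the arcs that add $\zeta^j$ to the first coordinate are the arcs
$(v,\tau v)$ for $\mu$ permutations $\tau$ commuting with $P$. We say that these have
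{\em shift\/} $\xi^j$, and we take those of shift $-\xi^j$ to be their inverses.
Let $\sigma$ be one of those of shift $1$; any permutation that commutes with $P$ and
moves each vertex to a neighbour in the next fibre can be chosen for this purpose.
The edges $\{v,\sigma v\}$ form a $2$-factor $F$, and we call all other edges {\em rungs}.
By Lemma~\ref{lem:N} every cycle of $F$ is $P$-invariant. So the number $r$ of these cycles
is the number of cycles of $\sigma$ on $O$.

If $m=\mu=2$, then the edges between two consecutive fibres form cycles, all of the same length
because $K$ is transitive on each fibre. Suppose this length is $4$, and choose $\sigma$ with $r$
minimal. A rung between different cycles of $F$ would allow us to multiply $\sigma$ by a
transposition of $O$ and decrease $r$. Hence $r=1$, and we exclude this case from now on.

It is convenient to replace $\ZZ_p$ by $\ZZ[\xi]$. Let $\tGa$ be the graph on $\ZZ[\xi]\times O$
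defined by the same permutations of $O$ and their shifts. There are only boundedly many
possibilities for $\tGa$, and any fixed finite subgraph of it embeds in $\Gamma$ by reduction
when $p$ is large. As in Lemma~\ref{lem:N}, the $N$th power of any product of our permutations
is a translation of $\tGa$.

In this section the lines are the infinite paths of $\tGa$ traced by $\sigma$. The lines over
one coset of $\ZZ$ form a {\em row}, and two lines are {\em neighbours\/} if a rung joins them.
A diagram is {\em realisable\/} if it comes from rerouting finite parts of finitely many lines.
Translation by $N$ moves every line along itself, so products of realisable diagrams are
realisable whenever they are defined.

\begin{lemma}
\label{lem:triple}
If $x$ and $z$ are distinct neighbours of a line $y$, then $[x,y,z]$ is realisable.
\end{lemma}

\begin{proof}
Call a pair $(x,z)$ of neighbours of $y$ {\em good\/} if some realisable diagram has type
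$(\{x,y\},\{y,z\})$; here we allow $x=z$. By Lemma~\ref{lem:slide}(b), it suffices to show that
all pairs of distinct neighbours are good. For a given $\tau\ne\sigma^{\pm1}$, let $e(v)$ be
the pair of lines through $v$ and $\tau v$.

{\em Step 1: rungs between different rows.}
Let $\tau$ have shift $t\ne\pm1$, and put $v_i=(\tau\sigma)^iv$ and $w_i=(\tau\sigma)^i\tau v$.
Delete the edges $\{v_i,\sigma v_i\}$ and $\{w_i,\sigma w_i\}$ for $0\le i<N$. Add the edges
$\{v_{i+1},\sigma v_i\}$ and $\{w_{i+1},\sigma w_i\}$ for $0\le i<N-1$, together with
$\{v_0,w_0\}$ and $\{\sigma v_{N-1},\sigma w_{N-1}\}$. The last pair is an edge, since
$(\tau\sigma)^N$ is a translation and so this pair is $\{\tau^{-1}v_N,v_N\}$.

The last two added edges give a cap and a cup. All the other paths can be directed so that each
step adds $1$ or $-t$ to the first coordinate, so no cycle is formed. We obtain a realisable diagram
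\[
Y(\tau,v)\quad\hbox{of type}\quad\bigl(e(v),\ e(\tau^{-1}v)+N(1+t)\bigr).
\]
Follow it by $Y(\tau^{-1},\tau v+N(1+t))$. By Lemma~\ref{lem:slide}(a), the product has type
$(e(v),e(\tau v)+2N)$, and $e(\tau v)+2N=e(\tau v)$. We may do the same with $\tau^{-1}$.
Hence for every neighbour $x$ of $y$ in another row, there is a neighbour $x'$ in the opposite
row (the reflection of the row of $x$ in that of $y$) such that $(x,x')$ and $(x',x)$ are good.

{\em Step 2: rungs within a row.}
Let $\tau\ne\sigma$ have shift $1$. Put $v_0=v$, $v_1=\tau v$ and $v_{i+2}=\tau\sigma v_i$.
Then $v_{2N+1}=\tau v_{2N}$, and for $i\ge1$ the equation $v_{i+1}=\tau v_i$ is equivalent to
$v_i=\sigma v_{i-1}$. So there is a least $n\ge0$ with $v_{n+2}=\sigma v_{n+1}$.
Delete $\{v_i,\sigma v_i\}$ for $0\le i\le n+1$, and add $\{v_0,v_1\}$ and
$\{v_{i+2},\sigma v_i\}$ for $0\le i\le n$.

By minimality of $n$, the deleted edges are disjoint. A path that comes up to $v_{i+2}$, where
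$i<n$, steps down to $\sigma v_i$ and then goes up at least two steps, since
$\sigma^2v_i\ne v_{i+2}$. So no cycle is formed, and we obtain a diagram of type
$(e(v),e(\phi v))$, where $\phi v=\sigma v_n$.
The map $\phi$ commutes with translations. It is injective, since we can run the recursion
backwards from $(v_n,v_{n+1})$ until we first meet a pair of the form $(v,\tau v)$.
Hence some power of $\phi$ translates $v$ by a multiple of $N$, and the sequence
$e(v),e(\phi v),e(\phi^2v),\dots$ returns to $e(v)$.

To multiply the corresponding diagrams, we must separate each cup $e=\{a,b\}$ from the following
cap $e$. If $m\ge4$, we insert a diagram of type $(\{x,a\},\{a,x'\})$ from Step 1.
If $m=2$, we insert a realisable permutation $\gamma$ with $|e^\gamma\cap e|=1$, found as follows.
The rungs between two consecutive fibres define a digraph on the lines, with all in- and
out-degrees $\mu-1$. Each arc lies on a directed cycle, and each directed cycle gives a realisable
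cyclic permutation. We may assume that $a\to b$ is an arc. If $\mu=2$, then its cycle has length
at least $3$, and will serve as $\gamma$. If $\mu\ge3$, take a directed cycle through another arc
leaving $a$. This will serve if it avoids $b$. Otherwise, either $b\to a$ is an arc, and we use
it to close the part of this cycle from $a$ to $b$, or else any directed cycle through
$a\to b$ will serve.

Thus $(x,x)$ is good for each neighbour $x$ of $y$ in the same row, and for these we put $x'=x$.

{\em Step 3.}
Let $x\ne z$. If $x'\ne z'$, then the good pairs $(x,x')$ and $(z',z)$ combine to show that
$(x,z)$ is good. If $x'=z'$, then $x$ and $z$ lie in one row, different from that of $y$.
In this case $y$ has a neighbour $u\ne x'$ in the row of $x'$. This is clear if $\mu\ge2$.
If $\mu=1$, then $K$ commutes with all our permutations, and $K$ and the translations together
act transitively on lines; counting neighbouring pairs in two rows then shows that $y$ has
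equally many neighbours in opposite rows. Now combine $(x,x')$, $(u,u')$ and $(z',z)$.
\end{proof}

Let $R$ be the connected graph whose vertices are the $r$ cycles of $F$, with an edge or loop
wherever there is a rung. Since these cycles are $P$-invariant, any line over a cycle $C$ has
neighbours over all the neighbours of $C$ in $R$. So Lemma~\ref{lem:triple} gives a rerouting
of bounded size for each pair of adjacent edges of $R$. We will use at most $k$ reroutings,
and we translate them so that they are disjoint.

Suppose $r$ is odd. Partition the edges of a spanning tree of $R$ into adjacent pairs, and make
the corresponding reroutings. By Lemma~\ref{lem:merge}(a) the result is a Hamilton cycle.
Note that cycles adjacent in the tree are traversed in opposite directions.

Suppose $r$ is even and $R$ is not bipartite. Take a connected spanning subgraph with $r$ edges
whose only cycle is odd (possibly a loop), and partition its edges into adjacent pairs.
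Some pair has exactly one edge on the odd cycle. The other pairs produce a $2$-factor with two
cycles, one of which traverses the two ends of that edge in the same direction.
The remaining pair then gives a Hamilton cycle, by Lemma~\ref{lem:merge}(b).

So we may suppose that $r$ is even and $R$ is bipartite. If $\mu\ge2$, then the rungs of shift $1$
between two consecutive fibres give a directed cycle of lines, which has even length.
Multiplying $\sigma$ by the corresponding cycle on $O$ makes $r$ odd, and we are done.
Hence we may suppose that $\mu=1$, and so $m\ge4$.

Remove a leaf from a spanning tree of $R$, and join the other $r-1$ cycles as above.
Let $\{v,\tau v\}$ be a rung over the removed edge, and let $y,y'$ be the lines of $v,\tau v$.
A rerouting with diagram $[y,y']$ would give a Hamilton cycle, traversing neighbouring lines
in opposite directions. If $\tau\sigma v=\sigma\tau v$, then a $4$-cycle provides one.

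Otherwise, by transitivity of $PK$, the permutations $\sigma$ and $\tau$ commute at no vertex.
Consider the lines that can be reached from $y$ by rungs of $\tau$, and number their rows
consecutively, with $y$ in row $0$ and $y'$ in row $1$. Each of them has at least two neighbours
in each adjacent row. Let $b,b'$ be neighbours of $y$ in row $-1$, and let $a\ne y'$ be the line
of $\tau\sigma v$. The diagram $Y(\tau,v)$ takes $a$ from row $1$ to row $0$, and fixes $b$ and $b'$.

Let $\omega$ consist of $Y(\tau,v)$ followed by an odd number of slides, through pairs of
neighbours in non-negative rows, leading back to $\{y,y'\}$. (A triangle at $y'$ corrects the
parity if necessary.) Slides preserve the parity of rows, so $\omega$ is a permutation that fixes
$b$ and $b'$ and takes $a$ to an even row. Let $n$ be its order, and let $\Delta$ and $\Delta'$
be the triangles at $y$ giving $(a\ b)$ and $(b\ b')$. The sequence
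$\omega^{n-1}\Delta\Delta'\omega\Delta'$ has odd length, and $Y(\tau,v)$ occurs in it only in odd
positions. It therefore gives a realisable diagram, namely $[y,y']$ together with the
transposition $(a^\omega\ b)$. The rows of $a^\omega$ and $b$ have opposite parity, so by
Lemma~\ref{lem:merge}(a) and (c) we obtain a Hamilton cycle.
This completes the proof for even $m$.

\section{Constructions}
\label{sec:con}

From now on $m$ is odd. Call the vertices over $\ZZ_p\times\{+\}$ {\em black}, and say that an
edge has {\em class\/} $j\in\ZZ_m$ if it lies over an edge from $(x,+)$ to $(x+\zeta^j,-)$.
By K\"onig's theorem, each class splits into $P$-invariant perfect matchings, to which we give
{\em indices\/} $1,\dots,\mu$. Let $M_j$ be the matching of class $j$ and index $1$, viewed as a
map on the black vertices.

We call $\Gamma$ {\em flat\/} if $\mu=1$ and the permutations $M_i^{-1}M_j$ all commute.
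If $\Gamma$ is flat and $m=3$, then it is hamiltonian by Lemma~\ref{lem:known}(c), so we
exclude this case.

Choose classes $i$ and $j^*\notin\{i,i+1\}$ as follows. If $\mu=1$ and $\Gamma$ is not flat, then
some $M_i^{-1}M_{i+1}$ is not central in the group generated by the above permutations, and we
choose $j^*$ so that it does not commute with $M_i^{-1}M_{j^*}$. Both commute with $PK$, which is
transitive on black vertices, so they commute at no vertex. In all other cases the choice
is arbitrary.

Let $F$ be the $2$-factor $M_i\cup M_{i+1}$. Its cycles are $P$-invariant, by Lemma~\ref{lem:N}.
The {\em rungs\/} are now the edges of classes other than $i$ and $i+1$. Put
\[
t_j=(\xi^j-\xi^i)/(\xi^{i+1}-\xi^i)\quad\hbox{and}\quad u_j=2t_j-1 .
\]
The $t_j$ are the vertices of a regular $m$-gon standing on the side $[0,1]$, so $\im u_j>0$ for
every class of rungs. Reducing $t_j$ mod $p$, we can also regard $u_j$ as an odd element of
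$\ZZ_{2p}$. Label the vertices of $\Sigma_m(p)$ by $\ZZ_{2p}$ along the image of $F$, so that
class $j$ joins each even $z$ to $z+u_j$. We direct $F$ from $z$ to $z+1$, and from now on we
describe translations by even elements of $\ZZ_{2p}$.

\subsection{The wall}

Choose a sequence $(j_c)_{c\in\ZZ}$ of even period $q\le2m$, whose terms are all the classes
of rungs. If $\Gamma$ is not flat, let $j_c=j^*$ for all even $c$. If $\Gamma$ is flat, let the
two classes with least $\im u_j$ occupy the even positions, and the others the odd positions.
Define $U_0=0$ and $U_{c+1}=U_c+u_{j_c}$, and put $U=U_q$.

In the flat case, also put $U'_c=U_{c-1}+u_{j_c}$. Then all the $U_c$ and $U'_c$ have distinct
imaginary parts. Indeed, $\im U'_c$ lies strictly between $\im U_{c-1}$ and $\im U_{c+1}$, and
differs from $\im U_c$. It also differs from $\im U'_{c+1}$, because no vertex of the $m$-gon has
twice the least positive height $\sin\theta$, where $\theta=2\pi/m$: the next height is
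$\sin\theta+\sin2\theta$, which exceeds $2\sin\theta$ for $m\ge7$, while for $m=5$ it is the
greatest height and is less than $2\sin\theta$.

\begin{lemma}
\label{lem:wall}
Given $T\ge1$ and $0<\delta<1/q$, for all sufficiently large $p$ there are a multiple $W\ge1/\delta$
of $q$ and an even integer $H$, with $|H|\le\delta W$ and $U_W+H=0$ in $\ZZ_{2p}$, such that the paths
\[
I_c=\{\,U_c+h : h\in\ZZ,\ |h-cH/W|\le T\,\}\subseteq\ZZ_{2p}\qquad(c\in\ZZ_W)
\]
are pairwise disjoint. In the flat case, this holds for the $I_c$ together with the paths $I'_c$
defined in the same way from $U'_c$.
\end{lemma}

\begin{proof}
Let $V$ consist of the $U_c$ (and $U'_c$) with $0\le c<q$. Let $\psi$ be the real-linear functional
on $\mathbb C$ with $\psi(1)=\varepsilon$ and $\psi(U)=1$. As $\varepsilon\to0$, it tends to
$z\mapsto\im z/\im U$. Fix $0<\varepsilon<1/(10T)$ so that the values of $\psi$ on $V$ are more than
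$20T\varepsilon$ apart mod $1$.

Let $\Lambda$ be the additive group generated by the $t_j$, and let $\bar z$ denote the reduction
of $z\in\Lambda$. Each non-zero $z$ has $\bar z\ne0$ for large $p$. By Weyl's criterion, the
characters $z\mapsto w_0\bar z/p$, for $0\le w_0<p$, become equidistributed in
$\mathrm{Hom}(\Lambda,\mathbb R/\ZZ)$ as $p\to\infty$. So we can choose one as close as we please
to $2\psi$. The character $\eta(z)=w_0z/2p$ of $\ZZ_{2p}$ is then as close as we please to $\psi$
at $1$, at $U$ and on $V$. In particular, we may assume that
$\varepsilon p<w_0<3\varepsilon p$, and that $w_0U+H_0=0$ in $\ZZ_{2p}$ with $|H_0|\le\delta w_0$.

The pairs $(a,h)$ with $aU+h=0$ in $\ZZ_{2p}$ form a lattice of index $2p$ in $\ZZ^2$. Let $(w,H)$
be its primitive vector in the direction of $(w_0,H_0)$, and put $W=qw$. Then $H$ is even, since
$U$ is. Also $w\to\infty$ with $p$, since $wU+H$ is a non-zero element of $\Lambda$ with
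reduction $0$.

The points of our paths have the form $v+aU+h$, where $v\in V$, $0\le a<w$ and $|h-aH/w|\le2T$.
The value of $\eta$ at such a point is $\eta(v)+(h-aH/w)w_0/2p$, which is within $3T\varepsilon$
of $\eta(v)$. So two equal points have the same $v$, and give a lattice vector $(a,h)$ with
$|a|<w$ and $|wh-aH|\le4Tw<2p$. This determinant must vanish, and so $(a,h)=(0,0)$.
\end{proof}

Put $\ell=qN$. We will choose $T$ and $\delta<1/\ell$ later, and we apply the lemma with $T+10$ in
place of $T$, so that there is some space between the paths $I_c$.

The {\em lines\/} are now the paths of $F$ lying over the $I_c$, and together they form the
{\em wall}. Those over $I_c$ form {\em column\/} $c$, and a vertex over $U_c+h$ has
{\em height\/} $h$; position $(c+W,h+H)$ is identified with $(c,h)$. Whenever $c+h$ is even,
rungs of class $j_c$ join columns $c$ and $c+1$ at height $h$. We say that these lie in the
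{\em gap\/} $c+\frac12$. So the wall lies over a cylinder tiled by bricks.

Let $\Theta$ be the graph on the lines in which adjacency means being joined by such a rung.
If $\Gamma$ is not flat, then each line has at least two neighbours across an adjacent gap of
class $j^*$. This is clear for $\mu\ge2$, and for $\mu=1$ the choice of $j^*$ shows that rungs at
heights $h$ and $h+2$ lead to different lines. If $\Gamma$ is flat, then each line has just one
neighbour on each side.

By Lemma~\ref{lem:N}, translation by $2N$ moves every line along itself. Translation by $NU$ takes
each line $y$ of column $c$ to a line $y^*$ of column $c+\ell$ (up to one vertex at each end),
and $y\mapsto y^*$ is an automorphism of $\Theta$.

\subsection{Waves}

A {\em wave\/} is given by an index $\nu$ and heights $h_c\equiv c$ mod $2$, with
$|h_c-h_{c-1}|=1$ and $h_{c+W}=h_c+H$. It consists of all rungs of index $\nu$ at height $h_c$ in
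gap $c+\frac12$, and all edges of $F$ between heights $h_{c-1}$ and $h_c$ in column $c$, for
every $c$. It {\em rises\/} or {\em falls\/} in column $c$ according as $h_c-h_{c-1}$ is $1$ or $-1$.
A gap where it changes from rising to falling is a {\em peak}, and one where it does the reverse
is a {\em valley}.

Over an interval of columns, a wave is a disjoint union of alternating paths, which we call its
{\em threads}, and each line meets exactly one thread. To {\em switch\/} a wave is to delete its
edges in $F$ and add its rungs. This gives cups at the peaks and caps at the valleys. Every other
rung gives a strand that moves one column in the downhill direction.

Lemma~\ref{lem:N}, applied to $q$ rising or $q$ falling steps, gives the following.
\begin{itemize}
\item[$(*)$] If a thread rises through $\ell$ consecutive columns, or falls through them, then its
last rung is the translate of its first by $NU+\ell$ or $NU-\ell$, respectively. Since $2N$
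divides $\ell$, if the first joins $x$ and $y$ then the last joins $x^*$ and $y^*$.
\end{itemize}
In particular, the rising threads of index $1$ through a fixed position partition the lines over
any interval into paths of $\Theta$, which we call {\em transversals}, and adjacency between
transversals has period $\ell$. Hence the components of $\Theta$ over an interval are unions of
transversals, and each remains connected when restricted to any $\ell+1$ consecutive columns.

We now stack many waves on top of each other. Let $L$ be an integer that is large compared
with $\ell$, and suppose $\delta\le1/(10L)$. Choose $s$ so that $\lambda=W/4s$ lies between $L$
and $2L$. For any integer $b$, define $4s$ columns, called {\em sites}, by
\[
g_{2a}=b+2\lfloor a\lambda\rfloor\quad\hbox{and}\quad g_{2a+1}=(g_{2a}+g_{2a+2})/2 .
\]
Thus $|g_a-b-a\lambda|\le2$. We call $g_a$ even or odd according to the parity of $a$, and call
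the interval between consecutive sites a {\em run}. Since $H$ is even and $|H|\le2s$, we can choose
signs $\kappa_a=\pm1$ for the odd sites, with sum $H$, and with partial sums within $2$ of $aH/4s$.

For a half-integer $o$ with $0<o<\ell+1$, called the {\em offset}, define two shapes of wave:
\begin{center}
\begin{tabular}{c|c|c}
 & for even $a$ & for odd $a$\\ \hline
$A_o$ & peak at $g_a+(-1)^{a/2}o$ & valley at $g_a-\kappa_a/2$\\
$B_o$ & valley at $g_a+(-1)^{a/2}o$ & peak at $g_a+\kappa_a/2$
\end{tabular}
\end{center}
The two runs at an odd site have equal length, and the offsets cancel in pairs. So each shape has
total rise $\sum\kappa_a=H$, as required of a wave. Moreover, $h_c-cH/W$ varies by only $O(L)$
along it.

Put $n=(k(\ell+10))!$. A {\em block\/} consists of a wave $A_o$, a wave $B_{o'}$ above it, and
$n-1$ further copies of this pair, translated upwards by multiples of $2N$. Here
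$o\equiv\frac12$ mod $2$ and $|o-o'|=1$. The {\em kind\/} of a block is given by the offsets,
the indices, and the heights mod $2N$ of its first two waves. The number of kinds is bounded
independently of $L$.

A {\em stack\/} is a sequence of blocks, one above another, in which consecutive waves have offsets
differing by $1$ and are everywhere more than $5\ell$ apart. By letting the offsets increase and
then decrease, we can form a stack containing every kind of block, which can then be repeated as
often as we wish. Call a column {\em near\/} if it is within $\ell+4$ of a site.

\begin{lemma}
\label{lem:stack}
Switching all the waves of a stack gives a rerouting. The diagram of each block is the identity
on the columns that are not near.
\end{lemma}

\begin{proof}
Each peak of a wave is one gap away from a valley of the next, and each valley of the next wave
arises in this way. So the cups of the first and the caps of the second are paired off, with each
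pair sharing exactly one line. As in Lemma~\ref{lem:slide}(a), every strand of the first wave
continues to a strand of the second, and these paths use all those cups and caps. Hence no cycle
is formed.

Away from the near columns, $A_o$ rises exactly where $B_{o'}$ falls. So together they permute the
lines within each column, and the $n$th power of this permutation is trivial.
\end{proof}

\subsection{Altering a block}

The following lemma takes the place of Lemma~\ref{lem:triple}. We cannot produce $[x,y,z]$ alone,
but we can confine its side effect to a place reserved for the purpose.

\begin{lemma}
\label{lem:block}
Suppose $\Gamma$ is not flat. There is a bounded $D_0$, independent of $L$, for which the following
holds when $L\ge10D_0$. At each even site $g$ there are disjoint paths $x'y'z'$ of $\Theta$, called
{\em dumps}, which lie within $D_0$ of $g$ and avoid the near columns. Let $xyz$ be any path of
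$\Theta$ in a run next to $g$, at distance more than $D_0$ from the sites. Then for some dump
$x'y'z'$ and some kind of block, every block of that kind can be altered within the two runs next
to $g$, so that its diagram acquires $[x,y,z]$ and $[x',y',z']$ and is otherwise unchanged.
\end{lemma}

\begin{proof}
Take a kind of block, with first waves $A$ and $B$, and a line $y_0$ in the column between the peak
of $A$ and the valley of $B$ at $g$. The rungs at this peak and valley join $y_0$ to lines $x_0$
and $z_0$, on opposite sides of $y_0$. On each side of $g$, reserve as a dump one image of the path
$x_0y_0z_0$ under a power of $y\mapsto y^*$. The number of dumps is bounded independently of $L$.
So we can make them disjoint, and at distances between $\ell+10$ and $D_0$ from $g$, where
$D_0\ge2\ell+20$ is bounded.

Given $xyz$, choose the offsets so that the column between the peak and the valley is congruent
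mod $\ell$ to that of $y$. Choose the indices and heights so that $A$ has a rung $e_1$ joining $x$
to $y$, and $B$ has a rung $e_2$ joining $y$ to $z$. Let $\hat A$ and $\hat B$ be the threads
through these rungs. By $(*)$, both meet the same line $y_0$ in the column between the peak and
the valley. Let $x'y'z'$ be the corresponding dump on the other side of $g$. By $(*)$ again,
$\hat A$ has a rung $e'_1$ joining $x'$ to $y'$, and $\hat B$ has a rung $e'_2$ joining $y'$ to $z'$.
For each of these four rungs $e$, let $\bar e$ be the rung of the same thread lying $\ell$ gaps
further from $g$.

The thread $\hat A$ descends as it moves away from $g$. Lower its part between $e_1$ and $e'_1$ by
$2\ell$, and let it ascend through the next $\ell$ columns beyond each end of this part. By $(*)$,
it rejoins the old thread at $\bar e_1$ and $\bar e'_1$. In between, it lies below the other threads
of $A$, so it is disjoint from them.

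The lowered part meets the same lines as before, in the same way, and no other thread meets those
lines. So the diagram of $A$ changes only in the two intervals from $e_1$ to $\bar e_1$ and from
$e'_1$ to $\bar e'_1$. There it gains caps on the lines of $e_1$ and $e'_1$, and cups on the lines
of $\bar e_1$ and $\bar e'_1$; these lines too are met by no other thread. Any other path in these
intervals goes up, crossing at most one rung of the altered thread and then at most one rung of
another thread, and so is a strand.

Similarly, raise the part of $\hat B$ between $e_2$ and $e'_2$ by $2\ell$. This gives caps on the
lines of $\bar e_2$ and $\bar e'_2$, and cups on those of $e_2$ and $e'_2$.

The product of the diagrams of $A$ and $B$ is unchanged outside two intervals, each of at most
$\ell+10$ columns, on opposite sides of $g$. Since it previously preserved each of their columns,
the ends in each interval are still paired among themselves. By $(*)$, the rungs $\bar e_1$ and
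$\bar e_2$ share exactly one line, as do $\bar e'_1$ and $\bar e'_2$. So on these intervals the
product has types $(\{x,y\},\{y,z\})$ and $(\{x',y'\},\{y',z'\})$. Make the same alteration to
all $n$ pairs of waves in the block, and apply Lemma~\ref{lem:slide}(b).
\end{proof}

In the flat case let $D_0=2\ell+20$, and in both cases put $D=D_0+\ell+3$. The columns of a run at
distance more than $D$ from the sites form a {\em zone}, and a component of $\Theta$ over a zone is
a {\em piece}. If $\Gamma$ is flat, we call each piece a {\em node}. Otherwise we split each piece
into two {\em nodes}, consisting of its lines in even and in odd columns.

\begin{lemma}
\label{lem:storey}
Let $L\ge10D$. There are a stack, whose height is bounded in terms of $k$, $d$ and $L$, and a diagram
$E$ on the lines outside the zones, with the following property. For any choice of an even
permutation $\pi_Z$ of each node $Z$, the stack can be altered to give a rerouting whose diagram
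consists of $E$ and the $\pi_Z$. The caps of $E$ include those at the valleys of the first wave.
\end{lemma}

\begin{proof}
First suppose $\Gamma$ is not flat. Each zone has a margin of $\ell+3$ columns on either side, to
which Lemma~\ref{lem:block} still applies. Extend each piece over these margins, and choose in it a
path $x_0y_0z_0$ in the left margin, called its {\em left home}.

Let $ayb$ be a path in the piece, through columns $c$, $c+1$ and $c+2$ of the zone, with $c$ even.
Then $y$ has a second neighbour $a'$ in column $c$. There is a path from the edge $\{y_0,z_0\}$ to
$a'$ that avoids $a$ and $b$: go through the margin to the transversal of $a'$, and follow it.
Slide along this path to $\{a',y\}$, make the triangle at $y$ giving $(a\ b)$, and slide back.
This is an odd number of slides, with product $(a\ b)$.

The piece is connected, and remains so if we delete any odd columns at its ends. Hence these
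transpositions generate the symmetric group on its even node. So every even permutation $\pi$ of
that node is the product of an even number of slides, beginning and ending at $\{y_0,z_0\}$.
Put the slide from $\{x_0,y_0\}$ in front of them. By Lemma~\ref{lem:slide}(a) we obtain a word
$X_\pi$ in diagrams $[x,y,z]$, whose product consists of $[x_0,y_0,z_0]$ and $\pi$. These words can be
multiplied, and then their permutations multiply. The odd node is treated symmetrically, using a
home in the right margin.

Fix all these words, and a kind of block and a dump for each letter. For each node $Z$, use first
every $X_\pi$, repeated as many times as the order of $\pi$, and then $X_{\pi_Z}$. Realise the letters
in successive blocks of the appropriate kinds, using Lemma~\ref{lem:block}; by Lemma~\ref{lem:stack},
the unaltered blocks between them have no effect on the lines concerned. The homes and dumps used do
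not depend on the $\pi_Z$, and by Lemma~\ref{lem:slide}(b), using one again does not change its
diagram. So the diagram $E$ outside the zones is fixed. Different even sites can be treated at the
same time, and a run contains at most $3kL$ lines, so the number of blocks needed is bounded in terms
of $k$, $d$ and $L$.

Now suppose $\Gamma$ is flat. Let $y$ be a line in column $c$, and take the thread through $y$ of
the first wave of a block. Interchange the classes of its two rungs on $y$. By commutativity it still
joins the same vertices of columns $c-1$ and $c+1$, but it now meets a path $y^\circ$ of $F$ over
$I'_c$ in place of $y$. This path depends only on $y$, and different lines give different paths.
The diagram of the block acquires a $3$-cycle on $y$, $y^\circ$ and the neighbour of $y$ on the uphill
side. As $y$ ranges over a node, these $3$-cycles have connected supports, so they generate the
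alternating group on the union of their supports. This contains every even permutation of the node
that fixes all the other paths, and we finish as before.
\end{proof}

In the flat case the paths $y^\circ$ are rerouted as well, but with trivial diagram, so we can ignore
them from now on.

\section{The bipartite case}
\label{sec:odd}

We can now prove Theorem~\ref{thm:ham} for odd $m$. Choose a bounded $L$ that is large compared with
$D$, $\ell$, $q$ and $d$. Then choose $T$ to accommodate two stacks from Lemma~\ref{lem:storey} and one
more wave, take $\delta=1/(10L)$, and let $p$ be large enough for Lemma~\ref{lem:wall}.

From the top of a line $y$, follow $F$ until it next enters the wall, at the bottom of a line $y'$.
We call this the {\em return path\/} of $y$. Translation by $U$ takes each $I_c$ to $I_{c+q}$, up to
one vertex at each end, and so preserves their cyclic order in $\ZZ_{2p}$. Hence if $y$ is in column
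$c$, then $y'$ is in column $c+\rho_c$, where $\rho_c$ depends only on $c$ mod $q$. Also $(y^*)'=(y')^*$.

Place one stack with $b=0$, and above it a second, for which $b$ and all the numbers $b+\rho_c$ are
at distance more than $3D$ from $\lambda\ZZ$. This is possible since $L$ is large. Then every return
path, and every path between the two stacks, has at least one end in a zone. The zones of the two
stacks alternate around the cylinder, and consecutive ones overlap in more than $\ell+10$ columns.

If $\mu\ge2$, we must also bring in the unused matchings of classes $i$ and $i+1$. For each of them,
choose new columns $c$ and $c+\ell$ in upper zones, whose return paths end in lower zones. Choose an
edge of $\Sigma_m(p)$ of the relevant class, under the middle of the return paths from column $c$.
Over this edge, and over its translate by $NU$, replace the edges of $F$ by those of the given matching.

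We also need a second version of this arrangement. Fix a component $\Theta_0$ of $\Theta$. In the
{\em twisted\/} version, we continue the lower stack by one more wave of shape $A_o$, and switch it
only on the lines of $\Theta_0$. As in Lemma~\ref{lem:stack}, no cycle is formed. The effect on the lower
zones is that each strand in $\Theta_0$ moves on to an adjacent line. The statements above about paths
between the stacks remain true.

For the moment, allow each $\pi_Z$ to be an arbitrary permutation of its node $Z$. The diagrams and the
return paths still define a system of cycles, and this describes a $2$-factor of $\Gamma$ when all the
$\pi_Z$ are even. No cycle is contained in one stack, so every cycle passes through a node.
Say that two nodes are {\em linked\/} if two ends on the same side (top or bottom) of the first are
joined to two ends on the same side of the second, by paths passing through no node.

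\begin{lemma}
\label{lem:linked}
In both versions, any two nodes are joined by a chain of links.
\end{lemma}

\begin{proof}
If a lower piece and an upper piece share a line, then they share a transversal over more than
$\ell+10$ columns, so their nodes are linked in pairs. Every edge of $\Theta$ lies in a piece, so the
pieces in one component of $\Theta$ are connected by such overlaps. If $\Gamma$ is not flat, consider a
lower piece whose zone contains an odd site of the upper stack. It has at least two lines in each column,
and the caps at that site link its even node to its odd node. Thus all the nodes in a component of
$\Theta$ lie in one class under the equivalence relation generated by links. Write $\chi(y)$ for the class
belonging to the component of $y$, and note that $\chi(y^*)=\chi(y)$.

Let $y$ be any line, and consider its first $\lfloor L/2\ell\rfloor$ images under $y\mapsto y^*$. Only
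$O(D+d)$ of them have return paths that were altered, or have an end outside the zones. So two consecutive
images have neither property, and their return paths form a link. Hence $\chi(y)=\chi(y')$.

It follows that $\chi$ is constant on the lines in each cycle of $F$, and so it extends to a $P$-invariant
function on $V(\Gamma)$. Every rung has a translate in a gap of the wall, so $\chi$ agrees at its two ends.
Every other edge outside $F$ has a translate on an altered return path, which is part of a link, so $\chi$
agrees at its ends too. Since $\Gamma$ is connected, $\chi$ is constant.
\end{proof}

In each version, choose the $\pi_Z$ to minimise the number of cycles. By Lemma~\ref{lem:merge}(c), all the
strands of a node then lie on one cycle. So by Lemma~\ref{lem:linked} there is just one cycle, and we give
it a direction.

\begin{lemma}
\label{lem:opposite}
In at least one of the two versions, this cycle traverses two strands of some node in opposite directions.
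\end{lemma}

\begin{proof}
If $\Gamma$ is flat, then a cap at an odd site of the upper stack joins two top ends of one lower node,
and we are done. So suppose $\Gamma$ is not flat, and that in both versions each node is traversed in a
single direction, recorded as $\pm1$.

Links through caps reverse this sign, and the other links preserve it. By the first paragraph of the
last proof, the sign at a line $y$ in column $c$ of a zone is $(-1)^c\epsilon_1(y)$ in the lower stack and
$(-1)^c\epsilon_2(y)$ in the upper stack, where $\epsilon_1$ and $\epsilon_2$ are functions on all the lines
that are constant on each component of $\Theta$. Moreover $\epsilon_1=\epsilon_2$, except that
$\epsilon_1=-\epsilon_2$ on $\Theta_0$ in the twisted version. Since $\ell$ is even, the second paragraph
of that proof gives
\[
\epsilon_2(y)=(-1)^{\rho_c}\epsilon_1(y')\quad\hbox{for every line $y$ in column $c$.}
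\]
Let $\eta_1$ be the product of the two versions of $\epsilon_1$, and define $\eta_2$ similarly. Then
$\eta_2(y)=\eta_1(y')$ for all $y$. As $y\mapsto y'$ permutes the lines, $\eta_1$ and $\eta_2$ have the same
sum. But they agree outside $\Theta_0$, and are opposite non-zero constants on $\Theta_0$, a contradiction.
\end{proof}

Take the version given by Lemma~\ref{lem:opposite}. By Lemma~\ref{lem:merge}(c), we can multiply one
$\pi_Z$ by a transposition and still have a single cycle. So we may assume that the number of odd
permutations among the $\pi_Z$ is even.

Finally, if $Z$ and $Z'$ are linked, multiply $\pi_Z$ and $\pi_{Z'}$ by the transpositions of the ends of
the two linking paths. This merely interchanges the roles of those paths, so there is still a single cycle,
while the signs of $\pi_Z$ and $\pi_{Z'}$ both change. By Lemma~\ref{lem:linked}, a sequence of such moves
makes every $\pi_Z$ even. Lemma~\ref{lem:storey} then turns our single cycle into a Hamilton cycle of $\Gamma$.

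This completes the proof of Theorem~\ref{thm:ham}, and hence of Theorem~\ref{thm:main}.

\end{document}
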